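\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{repMain}{Theorem \ref{main}}
\newtheorem*{repML}{Theorem \ref{ML}}
\newtheorem*{repChar}{Corollary \ref{char}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PO}{\mathcal{PO}}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title{Closed Graphs, 1-Step Shifts and Shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Darji, Gon\c{c}alves and Sobottka proved that a continuous map with the finite shadowing property, on a complete separable ultrametric space, is conjugate to an inverse limit of 1-step shifts on countable alphabets, and uniformly so when the map is uniformly continuous. Peng has since shortened the proof and removed the shadowing hypothesis. We simplify the proof further. An exchange of two indices identifies the inverse limit, isometrically, with the space of paths in the closure of the graph of the map, and the theorem follows because the graph is closed. From this description we obtain in a few lines that shadowing is equivalent to the Mittag-Leffler Condition for the same inverse system, without the uniform continuity assumed in earlier work.\footnote{2020 {\em Mathematics Subject Classification:} 37B65, 37B10.\\
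{\em Keywords:} Shadowing, 1-step shifts, inverse limits, closed graph, ultrametric spaces.}
\end{abstract}

\tableofcontents

\section{Introduction}

Good and Meddaugh \cite{GM} showed that the compact zero-dimensional systems with the shadowing property are exactly the Mittag-Leffler inverse limits of shifts of finite type. Behind their work lies the theorem of Walters \cite{Walters} that, for subshifts on a finite alphabet, shadowing is the same as finite type. Darji, Gon\c{c}alves and Sobottka \cite{DGS} carried this theory to noncompact spaces. To a map $f$ and a clopen partition $\U$ they attach the 1-step shift $\PO(\U)$, in which $O'$ may follow $O$ when $f(O)$ meets $O'$, and they recover $f$ from these shifts along a refining sequence of partitions.

The purpose of this paper is to give a simpler proof of their main theorem, \cite[Theorem~4.2.8]{DGS}. Its original statement is the one below, with the extra assumptions that $f$ has the finite shadowing property and that the defining sequence is tame in (i) as well. The terms are explained in Section~\ref{prelim}.

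\begin{repMain}
Let $(X,d,f)$ be a dynamical system with a complete defining sequence $\{\U_n\}$.
\begin{enumerate}
\item $(X,d,f)$ is conjugate to $(\varprojlim\PO(\U_n),d_\Pi,\sigma^*)$, an inverse limit of 1-step shifts on countable alphabets.
\item If $\{\U_n\}$ is tame and $f$ is uniformly continuous, then the conjugacy is uniform.
\end{enumerate}
\end{repMain}

The proof in \cite{DGS} rests on seven preliminary results, numbered 4.2.1--4.2.7. The system is first represented by a second family of shifts, the orbit spaces, and finite shadowing is then used to interlace the two families. Peng \cite{Peng} recently dispensed with the orbit spaces, and with finite shadowing along with them. Thus the statement above is due to Peng, whose proof is the simplest earlier one we know. We compare with that argument as it is written for compact spaces in \cite[Theorem~2.4]{Peng}; the last section of \cite{Peng} extends it to the present setting. One sends each point to its itineraries and checks in turn that this map is continuous, injective and surjective. Without compactness three further points need proof: continuity of the inverse, and uniform continuity in each direction.

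We replace these verifications by a factorization. A point of the inverse limit is an array, with a row for each partition and a column for each time, and we read it by columns. For a relation $R$ on a set $A$, write
\begin{equation}\label{paths}
\Sigma(R)=\{(a_i)\in A^\N:\ (a_i,a_{i+1})\in R\text{ for all } i\}
\end{equation}
for its space of paths. If $G$ is the graph of $f$, the whole proof is the line
\[
\varprojlim\PO(\U_n)\ \cong\ \Sigma(\overline G)\ =\ \Sigma(G)\ \cong\ X .
\]
The identification on the left is an isometry and uses no property of $f$. The one on the right matches an orbit with its initial point and uses no partitions. Hence we never need an estimate relating the partitions to the iterates of $f$, and (i) and (ii) are proved at once.

The conjugacy obtained is the same as Peng's, and the closedness of $G$ is what Peng's surjectivity argument establishes by hand. Our saving lies in the factorization, whose ingredients are familiar from compact dynamics. Describing a Cantor system by the graphs it induces on partitions goes back to \cite{GaMa, AGW, Shimomura}, and Yin \cite{Yin} treats closed relations on compact zero-dimensional spaces, and their path spaces, in this way.

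Once the inverse limit is seen as the space of orbits, shadowing and the Mittag-Leffler Condition become the same statement.

\begin{repML}
Let $(X,d,f)$ be a dynamical system with a tame defining sequence $\{\U_n\}$. If $f$ has the shadowing property, then the inverse system $(\PO(\U_n))$ satisfies the Mittag-Leffler Condition. If $\{\U_n\}$ is complete, the converse holds.
\end{repML}

The first assertion is in \cite[Theorem~4.2.9]{DGS}; for compact spaces see \cite{GM, Yin}. In \cite{DGS} the converse requires finite shadowing and uniform continuity, and it passes through a version of Walters' theorem and a preservation theorem for inverse limits. Peng states it without finite shadowing, for uniformly continuous maps. We need neither hypothesis and neither auxiliary theorem. We then recover the characterization \cite[Corollary~4.2.10]{DGS}.

\begin{repChar}
Let $(X,d,f)$ be a uniformly continuous dynamical system with a complete tame defining sequence. The following are equivalent.
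\begin{enumerate}
\item $f$ has the shadowing property.
\item $f$ is uniformly conjugate to the limit of a Mittag-Leffler inverse system of 1-step shifts with uniformly continuous bonding maps.
\item The same as (ii), with shifts of finite order in place of 1-step shifts.
\end{enumerate}
\end{repChar}

Section~\ref{prelim} contains the definitions and one lemma that restates them. The three results above are proved in Section~\ref{proofs}. In Section~\ref{appl} we specialize to ultrametric spaces and show that finite shadowing cannot replace shadowing in the corollary. No result of the papers cited is used in any proof.

We write $\N=\{0,1,\ldots\}$ and print points in bold. All spaces are separable and metrizable. A {\em dynamical system} $(X,d,f)$ consists of a nonempty metric space and a continuous self-map. A {\em conjugacy} is a homeomorphism that intertwines two such maps, and it is {\em uniform} if it and its inverse are uniformly continuous. A product of spaces $(X_i,d_i)$, $i\in\N$, with $d_i\le1$ carries the metric
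\[
d_\Pi((\x_i),(\y_i))=\max_i\frac{d_i(\x_i,\y_i)}{i+1}.
\]
An inequality $d_\Pi<\varepsilon$ constrains only finitely many coordinates. So a map into a product is (uniformly) continuous exactly when its coordinates are.

\section{Shadowing, Shifts and Defining Sequences}\label{prelim}

The notions in this section, and the metrics, are those of \cite{DGS}.

\subsection{Shadowing and shifts on countable alphabets}

\begin{Definition}
Let $(X,d,f)$ be a dynamical system. A finite or infinite sequence $\x_0,\x_1,\ldots$ is a \emph{$\delta$-pseudo-orbit} if $d(f(\x_i),\x_{i+1})<\delta$ for all consecutive terms. It is \emph{$\varepsilon$-shadowed} by $\x$ if $d(f^i(\x),\x_i)<\varepsilon$ for all its terms. The system has the \emph{shadowing property} if to each $\varepsilon>0$ there corresponds a $\delta>0$ for which all infinite $\delta$-pseudo-orbits are $\varepsilon$-shadowed. The \emph{finite shadowing property} asks this of finite pseudo-orbits.
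\end{Definition}

Shadowing implies finite shadowing, since a finite pseudo-orbit can be continued by an orbit. A uniform conjugacy transports the tolerances $\varepsilon$ and $\delta$, so it preserves both properties.

\begin{Definition}
Give a countable set $A$ the metric with values $0$ and $1$, give $A^\N$ the metric $d_\Pi$, and let $\sigma((a_i))=(a_{i+1})$. A \emph{shift of order $p$} is the set of all sequences in $A^\N$ that avoid a given collection of words of length $p$, with the map $\sigma$. A \emph{1-step shift} is a shift of order $2$, that is, a set $\Sigma(R)$ as in \eqref{paths}.
\end{Definition}

Two points of $A^\N$ are at distance less than $\frac1{k+1}$ exactly when they agree in the places $0,\ldots,k$. We also write $\sigma$ for the shift map of $X^\N$.

\subsection{Defining sequences and addresses}

A {\em partition} $\U$ of $X$ is a cover by disjoint nonempty clopen sets. It is countable because $X$ is separable, and we regard it as an alphabet. The member of $\U$ containing $\x$ is written $\U[\x]$.

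\begin{Definition}
A \emph{defining sequence} of $(X,d)$ is a sequence $\{\U_n\}_{n\in\N}$ of partitions, each refining the previous one, whose members together form a basis of $X$. It is
\begin{enumerate}
\item \emph{complete} if every \emph{nested sequence} $O_0\supseteq O_1\supseteq\cdots$, with $O_n\in\U_n$, has nonempty intersection;
\item \emph{tame} if $S_n=\sup\{\operatorname{diam}O: O\in\U_n\}$ tends to $0$ and, for each $n$, distinct members of $\U_n$ are at distance at least some $\rho_n>0$.
\end{enumerate}
\end{Definition}

We call the nested sequence $\alpha(\x)=(\U_n[\x])_n$ the {\em address} of $\x$. Its terms form a neighborhood basis at $\x$. In particular $\alpha$ is injective, and
\[
u(\x,\y)=d_\Pi(\alpha(\x),\alpha(\y))
\]
is a metric on $X$, bounded by $1$.

\begin{Lemma}\label{address}
The metric $u$ induces the topology of $X$. If $\{\U_n\}$ is tame, then $u$ is uniformly equivalent to $d$. If $\{\U_n\}$ is complete, then each nested sequence is the address of exactly one point.
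\end{Lemma}

\begin{proof}
By the definition of $d_\Pi$,
\begin{equation}\label{balls}
u(\x,\y)<\tfrac1{n+1}\iff\U_n[\x]=\U_n[\y].
\end{equation}
This gives the first claim. It also gives the second, since $d<\rho_n$ implies $u<\frac1{n+1}$, which implies $d\le S_n$. Lastly, a nested sequence is the address of any point in its intersection, and $\alpha$ is injective.
\end{proof}

\section{Inverse Limits, Closed Graphs and Shadowing}\label{proofs}

\subsection{Inverse limits and closed graphs}

\begin{Definition}
An \emph{inverse system} of shifts is a sequence of shifts $Y_n$ with continuous \emph{bonding maps} $g_n:Y_{n+1}\to Y_n$ that commute with $\sigma$. Its \emph{inverse limit} is
\[
\varprojlim Y_n=\Big\{(\y_n)\in\prod Y_n:\ g_n(\y_{n+1})=\y_n\text{ for all }n\Big\},
\]
with the metric $d_\Pi$ and the map $\sigma^*$ that applies $\sigma$ to every coordinate.
\end{Definition}

Given a dynamical system $(X,d,f)$ and a defining sequence $\{\U_n\}$, consider the 1-step shifts
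\[
\PO(\U_n)=\{(O_i)\in\U_n^\N:\ f(O_i)\cap O_{i+1}\ne\emptyset\text{ for all }i\}.
\]
Replacing each member of $\U_{n+1}$ by the member of $\U_n$ that contains it defines a $1$-Lipschitz bonding map $\U_{n+1}^\N\to\U_n^\N$, which sends $\PO(\U_{n+1})$ into $\PO(\U_n)$. Thus $\varprojlim\PO(\U_n)\subseteq\varprojlim\U_n^\N$. We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $(X,d,f)$ be a dynamical system with a complete defining sequence $\{\U_n\}$.
\begin{enumerate}
\item $(X,d,f)$ is conjugate to $(\varprojlim\PO(\U_n),d_\Pi,\sigma^*)$, an inverse limit of 1-step shifts on countable alphabets.
\item If $\{\U_n\}$ is tame and $f$ is uniformly continuous, then the conjugacy is uniform.
\end{enumerate}
The $n$th coordinate of the conjugacy is $\x\mapsto(\U_n[f^i(\x)])_i$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{address} we may take $d=u$ in both parts. For $\xi=(\x_i)\in X^\N$, let $T(\xi)$ be the array with the entry $\U_n[\x_i]$ in row $n$ and column $i$. The points of $\varprojlim\U_n^\N$ are the arrays whose columns are nested sequences, that is, addresses. So
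\[
T:X^\N\to\varprojlim\U_n^\N
\]
is a bijection. It carries $\sigma$ to $\sigma^*$, as both delete column $0$. It is an isometry: for $\xi\neq\eta$, both $d_\Pi(\xi,\eta)$ and $d_\Pi(T(\xi),T(\eta))$ equal the maximum of $\frac1{(n+1)(i+1)}$ over the places $(n,i)$ where the two arrays differ.

Let $G$ be the graph of $f$. The condition $f(O)\cap O'\ne\emptyset$ says that $O\times O'$ meets $G$, and the sets $\U_n[\x]\times\U_n[\y]$ form a neighborhood basis at $(\x,\y)$. Hence
\begin{align*}
T(\xi)\in\varprojlim\PO(\U_n)
&\iff \U_n[\x_i]\times\U_n[\x_{i+1}]\text{ meets $G$ for all $n$ and $i$}\\
&\iff \xi\in\Sigma(\overline G).
\end{align*}
The graph of a continuous map is closed, so $T$ restricts to an isometric conjugacy from $\Sigma(G)$, the set of orbits of $f$, onto $\varprojlim\PO(\U_n)$.

Finally, $\x\mapsto(f^i(\x))_i$ is a conjugacy from $X$ onto $\Sigma(G)$, and is uniform when $f$ is uniformly continuous, because its coordinates are the iterates of $f$ and its inverse is a coordinate projection. Compose it with $T$.
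\end{proof}

\begin{Remark}
Up to and including the displayed equivalences, the proof uses nothing about $G$. So for any relation $R\subseteq X\times X$, the 1-step shifts that allow $OO'$ when $O\times O'$ meets $R$ have an inverse limit isometrically conjugate to $\Sigma(\overline R)\subseteq(X,u)^\N$. Compare \cite{Yin} for closed relations on compact spaces.
\end{Remark}

\subsection{Shadowing and the Mittag-Leffler Condition}

For an inverse system $(Y_n)$ with limit $Y$, let $p_m:Y\to Y_m$ be the projection and, for $n\ge m$, let $g_m^n:Y_n\to Y_m$ be the composite of the bonding maps.

\begin{Definition}
The system $(Y_n)$ satisfies the \emph{Mittag-Leffler Condition} if, for each $m$, the decreasing sequence of sets $g_m^n(Y_n)$, $n\ge m$, is eventually constant.
\end{Definition}

We use the condition through the following standard fact.

\begin{Lemma}\label{lift}
If $(Y_n)$ satisfies the Mittag-Leffler Condition, then for each $m$ there is $n\ge m$ with $g_m^n(Y_n)=p_m(Y)$.
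\end{Lemma}

\begin{proof}
Let $Z_m$ be the eventual value of $g_m^n(Y_n)$. Clearly $p_m(Y)\subseteq Z_m$. Taking $n$ large, we get $g_m(Z_{m+1})=g_m(g^n_{m+1}(Y_n))=Z_m$ for every $m$. So a point of $Z_m$ lifts successively to $Z_{m+1},Z_{m+2},\ldots$, and these lifts determine a point of $Y$ that projects to it.
\end{proof}

\begin{Theorem}\label{ML}
Let $(X,d,f)$ be a dynamical system with a tame defining sequence $\{\U_n\}$. If $f$ has the shadowing property, then the inverse system $(\PO(\U_n))$ satisfies the Mittag-Leffler Condition. If $\{\U_n\}$ is complete, the converse holds.
\end{Theorem}

\begin{proof}
Again take $d=u$. Call $(\U_m[\x_i])_i$ the {\em $m$-name} of a sequence $(\x_i)\in X^\N$, and let $I_m$ be the set of $m$-names of orbits. By \eqref{balls}, a sequence is $\frac1{m+1}$-shadowed exactly when its $m$-name lies in $I_m$, and it is a $\frac1{n+1}$-pseudo-orbit exactly when $f(\x_i)\in\U_n[\x_{i+1}]$ for all $i$. The $n$-names of these pseudo-orbits lie in $\PO(\U_n)$, and every $(O_i)\in\PO(\U_n)$ occurs: choose $\x_i\in O_i\cap f^{-1}(O_{i+1})$. For $n\geq m$ their $m$-names therefore form the set $g_m^n(\PO(\U_n))$, which contains $I_m$. So the shadowing property says precisely that
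\begin{equation}\label{names}
\text{for each $m$ there is $n\ge m$ with }\ g_m^n(\PO(\U_n))=I_m .
\end{equation}
These images decrease with $n$ and all contain $I_m$, so \eqref{names} implies the Mittag-Leffler Condition. If $\{\U_n\}$ is complete, then $I_m=p_m(\varprojlim\PO(\U_n))$ by Theorem~\ref{main}, and the converse is Lemma~\ref{lift}.
\end{proof}

It remains to pass from the shifts $\PO(\U_n)$ to arbitrary ones. The last implication below is not new: it joins Walters' diagonal construction \cite{Walters} to the lifting argument behind \cite[Theorem~8]{GM}.

\begin{Corollary}\label{char}
Let $(X,d,f)$ be a uniformly continuous dynamical system with a complete tame defining sequence. The following are equivalent.
\begin{enumerate}
\item $f$ has the shadowing property.
\item $f$ is uniformly conjugate to the limit of a Mittag-Leffler inverse system of 1-step shifts with uniformly continuous bonding maps.
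\item The same as (ii), with shifts of finite order in place of 1-step shifts.
\end{enumerate}
\end{Corollary}

\begin{proof}
Theorems~\ref{main} and~\ref{ML} show that (i) implies (ii), and (ii) is a special case of (iii). To finish, we show that a limit $Y=\varprojlim Y_n$ as in (iii) has the shadowing property.

Given $\varepsilon>0$, fix $m$ with $\frac1{m+1}<\varepsilon$ and take $n$ from Lemma~\ref{lift}. By uniform continuity there is $k$, at least the order of $Y_n$, such that two points of $Y_n$ that agree in the places $0,\ldots,k$ have images at distance less than $\varepsilon$ under each of $g_0^n,\ldots,g_m^n$. Put $\delta=\frac1{(n+1)(k+1)}$.

Let $(\y_i)$ be a $\delta$-pseudo-orbit in $Y$, and write $p_n(\y_i)=\w_i=(w_{i,j})_j$. Then $d_\Pi(\sigma(\w_i),\w_{i+1})<\frac1{k+1}$, so $w_{i,j+1}=w_{i+1,j}$, and hence $w_{i,j}=w_{i+j,0}$, for all $i$ and all $j\le k$. Thus, with $\z=(w_{i,0})_i$, the sequences $\sigma^i(\z)$ and $\w_i$ agree in the places $0,\ldots,k$. In particular $\z$ contains no forbidden word, so $\z\in Y_n$.

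Choose $\y\in Y$ with $p_m(\y)=g_m^n(\z)$. For $l\le m$, the $l$th coordinates of $(\sigma^*)^i(\y)$ and $\y_i$ are $g_l^n(\sigma^i(\z))$ and $g_l^n(\w_i)$, which are at distance less than $\varepsilon$. The coordinates $l>m$ contribute less than $\frac1{m+1}$ to $d_\Pi$. Hence $\y$ $\varepsilon$-shadows $(\y_i)$.
\end{proof}

\section{Applications}\label{appl}

\subsection{Complete ultrametric spaces}

A metric $d$ is an {\em ultrametric} if $d(\x,\z)\le\max\{d(\x,\y),d(\y,\z)\}$ for all $\x,\y,\z$. The metric $u$ is one, by \eqref{balls}.

\begin{Corollary}
Theorems~\ref{main} and~\ref{ML} apply to every continuous self-map of a complete ultrametric space, with $\U_n$ the set of open balls of radius $\frac1{n+1}$. Corollary~\ref{char} applies to every uniformly continuous one.
\end{Corollary}

\begin{proof}
The relation $d(\x,\y)<\frac1{n+1}$ is an equivalence relation whose classes are these balls. They are open, hence clopen, and they form a defining sequence. It is tame, with $S_n\le\rho_n=\frac1{n+1}$, and it is complete by Cantor's intersection theorem.
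\end{proof}

\subsection{Finite shadowing is not enough}

The abstract of \cite{DGS} words the characterization with finite shadowing, whereas \cite[Corollary~4.2.10]{DGS} has shadowing. The next example shows that, for inverse limits understood as in Corollary~\ref{char}, only the second wording is correct. Examples separating the two properties in other settings appear in \cite[Example~2.3.4]{DGS} and \cite[Section~5.5]{GU}.

\begin{Example}
Some uniformly continuous map of a countable complete ultrametric space has the finite shadowing property and lacks the shadowing property.
\end{Example}

\noindent
{\em Construction:} Let $X=\N\times\N$, with the discrete topology, and let
\[
f(j,k)=(j,\max\{k-1,0\}).
\]
Let $\U_n$ consist of the {\em tails} $\{(j,k):k>n\}$, one for each $j>n$, and the singletons of all remaining points. This is a defining sequence, and we give $X$ its ultrametric $u$. The sets $\{j\}\times\N$ are at distance $1$ from one another, and distinct points of $\{j\}\times\N$ are at distance at least $\frac1{j+1}$. So Cauchy sequences are eventually constant, and $u$ is complete. The map $f$ sends each member of $\U_{n+1}$ into a member of $\U_n$, so it is uniformly continuous.

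For each $n$, the constant sequence at $\x=(n+1,n+2)$ is a $\frac1{n+1}$-pseudo-orbit. Every orbit reaches a point $(j,0)$, which is at distance $1$ from $\x$. Hence shadowing fails.

Now let $\x_0,\ldots,\x_r$ be a $\frac1{n+1}$-pseudo-orbit. Its first coordinate is constant, and $\x_{i+1}=f(\x_i)$ unless these two points lie in the same tail of $\U_n$. The complement of the tails is mapped into itself by $f$, so the terms lying in a tail form an initial segment. If there are none, the pseudo-orbit is a piece of an orbit. Otherwise let $\x_t=(j,k)$ be the last one. Then $f^i(j,k+t)$ lies in the same tail as $\x_i$ for $i\le t$, and equals $\x_i$ for $t\le i\le r$. In both cases the pseudo-orbit is $\frac1{n+1}$-shadowed, so $f$ has the finite shadowing property.
\qed

\end{document}
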